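\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{x^{(\epsilon)}}
\newcommand{\hx}{\hat x^{(\epsilon)}}
\newcommand{\ty}{\tilde y^{(\epsilon)}}
\newcommand{\We}{W^{(\epsilon)}}

\title{Homogenization for Deterministic Maps by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gottwald \& Melbourne, \emph{Proc.\ Roy.\ Soc.\ London A} \textbf{469} (2013) 20130201, showed that the slow variable of a deterministic fast-slow map converges to a diffusion when the fast map is ergodic and obeys a weak invariance principle. The noise is additive in any dimension, or multiplicative in dimension one.

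We give a short proof that treats both cases at once. The slow paths are made to converge first, by the Arzel\`a--Ascoli theorem, so that the ergodic theorem is needed only along one fixed curve. This removes the averaging estimate and the probabilistic localization from the original proof. The argument also covers noise coefficients that are merely $C^1$, for which the transformed drift need not be locally Lipschitz.
\end{abstract}

\section{Introduction}

A slow variable forced by fast chaotic motion often behaves like the solution of a stochastic differential equation (SDE). Melbourne \& Stuart~\cite{MS11} proved this for flows with additive noise, without any mixing hypothesis. Gottwald \& Melbourne~\cite{GM13} treated maps and allowed multiplicative noise in one dimension. Our purpose is to give a simpler proof of their two main theorems.

Let $g:\Lambda\to\Lambda$ be a Borel map of a compact set $\Lambda\subset\R^\ell$, preserving an ergodic probability measure $\mu$. The fast variables are $y(n)=g^n(\eta)$, where $\eta$ has law $\mu$. We begin with additive noise:
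\begin{align}\label{eq-add}
\x(n+1)=\x(n)+\eps f_0(y(n))+\eps^2f(\x(n),y(n),\eps),\quad \x(0)=\xi\in\R^d .
\end{align}
Write $\hx\in C([0,\infty),\R^d)$ for the piecewise linear path with $\hx(n\eps^2)=\x(n)$, and $\to_w$ for weak convergence. The following hypotheses are in force throughout.
\begin{itemize}
\item[(i)] $f_0:\Lambda\to\R^d$ is continuous, has mean zero, and satisfies the weak invariance principle (WIP) with covariance matrix $\Sigma$; see Section~\ref{sec-fast}.
\item[(ii)] $f$ is Borel, $f(\cdot,\cdot,0)$ is continuous, and $f(\cdot,\cdot,\eps)\to f(\cdot,\cdot,0)$ uniformly on compact subsets of $\R^d\times\Lambda$ as $\eps\to0$.
\end{itemize}
Put $F(x)=\int_\Lambda f(x,y,0)\,d\mu(y)$, and let $W$ be a standard Brownian motion in $\R^d$. The first result is~\cite[Theorem~1.1]{GM13}.

\begin{thm}\label{thm-add}
Let $\x$ be given by~\eqref{eq-add}, with $f(\cdot,\cdot,0)$ locally Lipschitz. If the solution of
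\begin{align}\label{eq-SDE}
dX=\sqrt\Sigma\,dW+F(X)\,dt,\quad X(0)=\xi,
\end{align}
almost surely exists for all time, then $\hx\to_w X$ in $C([0,\infty),\R^d)$ as $\eps\to0$.
\end{thm}

For multiplicative noise, take $d=1$, write $\Sigma=\sigma^2$ with $\sigma\ge0$, and replace~\eqref{eq-add} by
\begin{align}\label{eq-mult}
\x(n+1)=\x(n)+\eps h(\x(n))f_0(y(n))+\eps^2f(\x(n),y(n),\eps),
\end{align}
again with $\x(0)=\xi$. The limit equation is now
\begin{align}\label{eq-SDEmult}
dX=\sigma h(X)\circ dW+\Bigl(F(X)-\frac12h(X)h'(X)\int_\Lambda f_0^2\,d\mu\Bigr)dt,\quad X(0)=\xi,
\end{align}
where as usual $\sigma h(X)\circ dW=\sigma h(X)\,dW+\frac12\sigma^2h(X)h'(X)\,dt$.

\begin{thm}\label{thm-mult}
Let $\x$ be given by~\eqref{eq-mult}, where $h:\R\to\R$ is $C^1$ and has no zero in an open interval $U\ni\xi$. Let $X$ be a solution of~\eqref{eq-SDEmult} that almost surely exists and lies in $U$ for all time. If $\sigma=0$, so that~\eqref{eq-SDEmult} is an ODE, suppose that it has only one solution on each interval $[0,\tau]$. Then $\hx\to_w X$ in $C([0,\infty),\R)$ as $\eps\to0$.
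\end{thm}

\begin{rmk}
(a) The case $U=\R$ gives~\cite[Theorem~1.3]{GM13}. Other intervals $U$ correspond to~\cite[Proposition~1.5]{GM13}. The uniqueness proviso for $\sigma=0$ is left implicit in~\cite{GM13}. Without it, $X$ is not well defined and $\hx$ may have no limit at all; see Appendix~\ref{sec-deg}.

\noindent(b) In~\cite[Section~4.2]{GM13}, the additive theorem is applied to a drift containing $h'$. For $h\in C^1$ this drift need not be locally Lipschitz, so a further argument is required. The proof below covers this point.
\end{rmk}

In~\cite{GM13,MS11}, the main task is to show that $\eps^2\sum_j\{f(\x(j),y(j),0)-F(\x(j))\}$ is small in probability. The obstacle is that $\x$ changes with $\eps$ and $\eta$. To overcome it, time is cut into blocks of an intermediate length, the slow variable is frozen on each block and moved to a finite net, the block sums are bounded in $L^1$, and large excursions are estimated separately. This is done for bounded, globally Lipschitz coefficients. A second argument, with truncated systems and the laws of their exit times, then removes that restriction.

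Later work has extended these results. Korepanov, Kosloff \& Melbourne~\cite[Section~6]{KKM18} allow families of fast maps, and Antoniou \& Melbourne~\cite[Section~5]{AM19} obtain rates by refining the blocks and the net. Rough path methods~\cite{CFKMZ22,KM17} handle general noise, but require moment bounds, an iterated WIP and smoother coefficients.

We take the limit of the slow paths before averaging. Along a sequence of orbits on which the noise converges, the slow path differs from the noise by a uniformly Lipschitz function, as long as it stays bounded. So a subsequence converges to a continuous curve $u$. It then remains to average the single function $(s,y)\mapsto f(u(s),y,0)$, which the ergodic theorem does directly. Localization amounts to stopping a deterministic path. Thus there is no intermediate time scale, net of slow values, $L^1$ bound, tail estimate or truncated system.

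The ingredients are classical. Averaging for ODEs by compactness and uniqueness goes back to Krasnosel'skii \& Krein~\cite{KK55}. Testing the fast motion against functions of $(s,y)$ is the occupation measure, or Young measure, method of Kurtz~\cite{Kurtz92} and Artstein \& Vigodner~\cite{AV96}. Our passage from sequences of orbits to weak convergence follows the usual proof of the extended continuous mapping theorem~\cite[Theorem~1.11.1]{VW96}. The change of variables for multiplicative noise and its Taylor expansion are taken from~\cite{GM13}; see also~\cite{Sussmann78}. We use none of these works as a black box.

Section~\ref{sec-fast} records what is needed from the fast dynamics. Section~\ref{sec-limit} contains the compactness argument, and Section~\ref{sec-proofs} deduces the two theorems. We conclude in Section~\ref{sec-conc}.

\section{Hypotheses on the fast dynamics}\label{sec-fast}

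With $[\,\cdot\,]$ denoting integer part, set
\[
\ty(t)=y([t\eps^{-2}]),\qquad \We(t)=\eps^{-1}\int_0^tf_0(\ty(s))\,ds .
\]
So $\We$ is piecewise linear and $\We(n\eps^2)=\eps\sum_{j<n}f_0(y(j))$. The WIP says that
\[
\We\to_w\sqrt\Sigma\,W\quad\text{in $C([0,\infty),\R^d)$ as $\eps\to0$.}
\]
In~\cite{GM13} it is stated along $\eps=n^{-1/2}$. This is equivalent, since $\We(t)=\lambda^{1/2}W^{(n^{-1/2})}(t/\lambda)$ with $n=[\eps^{-2}]$ and $\lambda=n\eps^2\to1$.

Ergodicity enters only through the next lemma.

\begin{lemma}\label{lem-erg}
For each $\delta>0$ there is a set $E\subset\Lambda$ with $\mu(E)>1-\delta$ such that, for every $t\ge0$ and every continuous $\psi:[0,t]\times\Lambda\to\R^d$,
\[
\lim_{\eps\to0}\int_0^t\psi(s,\ty(s))\,ds=\int_0^t\!\int_\Lambda\psi(s,y)\,d\mu(y)\,ds
\quad\text{uniformly in $\eta\in E$.}
\]
\end{lemma}

\begin{proof}
Let $\phi_1,\phi_2,\ldots$ be dense in $C(\Lambda,\R^d)$. By the theorems of Birkhoff and Egorov, $n^{-1}\sum_{j<n}\phi_i(y(j))\to\int_\Lambda\phi_i\,d\mu$ uniformly in $\eta$ outside a set of measure less than $2^{-i}\delta$. Let $E$ be the complement of the union of these sets. For $\psi(s,y)=1_{[0,b]}(s)\phi_i(y)$ with $b\le t$, the integral on the left is $\eps^2\sum_{j<[b\eps^{-2}]}\phi_i(y(j))+O(\eps^2)$, so the conclusion holds. It passes to linear combinations and then to uniform limits. By uniform continuity, these include every continuous $\psi$.
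\end{proof}

\section{A limit theorem for maps}\label{sec-limit}

Both~\eqref{eq-add} and~\eqref{eq-mult} have the form
\[
\x(n+1)=\x(n)+\Delta_\eps(\x(n),y(n)),\quad \x(0)=\xi,
\]
with $\Delta_\eps:\R^d\times\Lambda\to\R^d$ Borel. In this section we suppose that the noise is additive in some coordinate $r$. Precisely, let $U\subset\R^d$ be an open set containing $\xi$, let $r:U\to\R^d$ be continuous and injective, and let $a:U\times\Lambda\to\R^d$ be continuous. We assume that, uniformly on compact subsets of $U\times\Lambda$ as $\eps\to0$,
\begin{align}\label{eq-H}
\Delta_\eps(x,y)\to0,\qquad
r(x+\Delta_\eps(x,y))=r(x)+\eps f_0(y)+\eps^2a(x,y)+o(\eps^2).
\end{align}
(For Theorem~\ref{thm-add}, $r$ is the identity on $U=\R^d$.)

Set $A(x)=\int_\Lambda a(x,y)\,d\mu(y)$. Given a continuous path $w$ with $w(0)=0$, consider the equation
\begin{align}\label{eq-v}
r(v(t))=r(\xi)+w(t)+\int_0^tA(v(s))\,ds
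\end{align}
for a continuous path $v$ in $U$. We say that $w$ \emph{determines} $v$ if $v$ solves~\eqref{eq-v} on $[0,\infty)$ and every solution on an interval $[0,\tau]$ is a restriction of $v$.

\begin{thm}\label{thm-limit}
Assume~\eqref{eq-H}. Let $X$ be a continuous process such that $\sqrt\Sigma\,W$ determines $X$ almost surely. Then $\hx\to_w X$ in $C([0,\infty),\R^d)$ as $\eps\to0$.
\end{thm}

The proof rests on a deterministic lemma. A subscript $\eta$ indicates the initial condition of the fast map, and $E$ is a set given by Lemma~\ref{lem-erg}.

\begin{lemma}\label{lem-det}
Let $\eps_k\to0$ and $\eta_k\in E$. If $W^{(\eps_k)}_{\eta_k}\to w$ locally uniformly and $w$ determines $v$, then $\hat x^{(\eps_k)}_{\eta_k}\to v$ locally uniformly.
\end{lemma}

\begin{proof}
Write $x_k(t)$ and $y_k(t)$ for the step functions $\x([t\eps^{-2}])$ and $\ty(t)$ with $(\eps,\eta)=(\eps_k,\eta_k)$. It suffices to show that $x_k\to v$ locally uniformly, since the interpolated path at time $t$ is a convex combination of $x_k(t)$ and $x_k(t+\eps_k^2)$.

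Fix $T>0$, and take any $\rho>0$ so small that the closed $2\rho$-neighbourhood $K$ of $v([0,T])$ lies in $U$. Let
\[
\tau_k=\inf\{t\ge0:|x_k(t)-v(t)|\ge\rho\},\qquad u_k(t)=x_k(t\wedge\tau_k).
\]
We must show that $\tau_k>T$ for large $k$. If not, pass to a subsequence with $\tau_k\le T$ and $\tau_k\to\tau$. By right continuity, $|u_k(\tau_k)-v(\tau_k)|\ge\rho$.

For large $k$, steps starting in $K$ have length less than $\rho$, so $u_k$ takes values in $K$. Summing~\eqref{eq-H} over at most $T\eps_k^{-2}$ steps gives
\begin{align}\label{eq-uk}
r(u_k(t))=r(\xi)+w(t\wedge\tau)+\int_0^{t\wedge\tau}a(u_k(s),y_k(s))\,ds+o(1)
\end{align}
uniformly on $[0,T]$. Here the $o(1)$ also absorbs the last incomplete step and the replacement of $W^{(\eps_k)}_{\eta_k}$ by $w$ and of $\tau_k$ by $\tau$.

Since $a$ is bounded on $K\times\Lambda$, the integrals in~\eqref{eq-uk} are uniformly Lipschitz in $t$. By the Arzel\`a--Ascoli theorem, they converge uniformly along a further subsequence. As $r^{-1}$ is uniformly continuous on the compact set $r(K)$, the paths $u_k$ converge uniformly to a continuous $u:[0,T]\to K$.

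By uniform continuity of $a$ on $K\times\Lambda$, we may replace $u_k$ by $u$ in the integral in~\eqref{eq-uk}. Now Lemma~\ref{lem-erg}, with $\psi(s,y)=a(u(s),y)$, shows that $u$ solves~\eqref{eq-v} on $[0,\tau]$. Hence $u(\tau)=v(\tau)$. But $|u(\tau)-v(\tau)|=\lim_k|u_k(\tau_k)-v(\tau_k)|\ge\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Recall the portmanteau theorem~\cite[Theorem~2.1]{Billingsley99}: in a metric space, $V_\eps\to_wV$ if and only if $\limsup P(V_\eps\in C)\le P(V\in C)$ for all closed sets $C$.

Let $C\subset C([0,\infty),\R^d)$ be closed, let $\delta>0$, and take $E$ from Lemma~\ref{lem-erg}. Let $D_m$ be the closure of
\[
\bigl\{\We_\eta:\ \eps<1/m,\ \eta\in E,\ \hx_\eta\in C\bigr\}.
\]
By the WIP, for every $m\ge1$,
\[
\limsup_{\eps\to0}\mu(\hx\in C)\le\delta+\limsup_{\eps\to0}\mu(\We\in D_m)\le\delta+P(\sqrt\Sigma\,W\in D_m).
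\]
The sets $D_m$ decrease, so the right-hand side tends to $\delta+P(\sqrt\Sigma\,W\in\bigcap_mD_m)$. Any $w\in\bigcap_mD_m$ is a limit of paths $W^{(\eps_k)}_{\eta_k}$ with $\eps_k\to0$, $\eta_k\in E$ and $\hat x^{(\eps_k)}_{\eta_k}\in C$. If such a $w$ determines $v$, then $v\in C$ by Lemma~\ref{lem-det}. Therefore $\limsup_{\eps\to0}\mu(\hx\in C)\le\delta+P(X\in C)$, and $\delta$ is arbitrary.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-add}}

Condition~\eqref{eq-H} holds with $U=\R^d$, $r(x)=x$ and $a(x,y)=f(x,y,0)$. Then $A=F$, and~\eqref{eq-v} with $w=\sqrt\Sigma\,W$ is the SDE~\eqref{eq-SDE}. Since $F$ is locally Lipschitz, two solutions of~\eqref{eq-v} on $[0,\tau]$ coincide by Gronwall's inequality. So $\sqrt\Sigma\,W$ determines $X$ almost surely, and Theorem~\ref{thm-limit} applies. \qed

\subsection{Proof of Theorem~\ref{thm-mult}}

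Define $r(x)=\int_\xi^x dz/h(z)$ on $U$. This function is strictly monotone and $C^2$, with $r'=1/h$ and $r''=-h'/h^2$. Since $\Delta_\eps(x,y)=\eps h(x)f_0(y)+\eps^2f(x,y,\eps)$, Taylor's theorem to second order gives~\eqref{eq-H} with
\[
a(x,y)=\frac{f(x,y,0)}{h(x)}-\frac12h'(x)f_0(y)^2,\qquad
A(x)=\frac{F(x)}{h(x)}-\frac12h'(x)\int_\Lambda f_0^2\,d\mu .
\]
The remainder is uniform on compact sets by (ii) and local uniform continuity of $r''$. By It\^o's formula and~\eqref{eq-SDEmult},
\[
d\,r(X)=\frac{dX}{h(X)}-\frac12\sigma^2h'(X)\,dt=\sigma\,dW+A(X)\,dt,
\]
so $X$ solves~\eqref{eq-v} with $w=\sigma W$.

To apply Theorem~\ref{thm-limit}, it remains to check uniqueness. If $\sigma=0$, then~\eqref{eq-v} is equivalent in $U$ to the ODE~\eqref{eq-SDEmult}, and uniqueness is assumed. If $F$ and $h'$ are locally Lipschitz, then Gronwall's inequality applies to $r\circ v$. The following proposition covers every case with $\sigma>0$, and so completes the proof.

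\begin{prop}\label{prop-unique}
Let $d=1$ and $\sigma>0$. Almost surely, equation~\eqref{eq-v} with $w=\sigma W$ has at most one solution on each interval $[0,\tau]$.
\end{prop}

Up to localization, this is a special case of a theorem of Davie~\cite{Davie07}. We prove it directly, using the classical comparison of scalar ODEs with shifted drifts; comparison is also used for path-by-path uniqueness in~\cite{AL17}.

\begin{proof}
Fix $t>0$. Let $N\subset C([0,t],\R)$ be the set of paths $w$ admitting two solutions on $[0,t]$ that differ at time $t$. Distinct solutions differ at a rational time, so it suffices to show that $P(\sigma W\in N)=0$. The set $N$ is Borel. Indeed, if we require the two solutions to stay in a given compact subset of $U$ and to differ by at least $1/m$ at time $t$, we obtain a closed set by the Arzel\`a--Ascoli theorem, and $N$ is a countable union of such sets.

Fix $w$ and set $w_c(s)=w(s)+cs$. Let $v_1,v_2$ be solutions for $w_{c_1},w_{c_2}$, where $c_1<c_2$. The function $r(v_2)-r(v_1)$ is $C^1$ and vanishes at $0$. At each of its zeros we have $v_1=v_2$, so its derivative there is $c_2-c_1>0$. Hence it is positive on $(0,t]$.

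If $w_c\in N$, then the values of $r(v(t))$ for two solutions bound a nonempty open interval. By the previous paragraph, these intervals are disjoint for distinct $c$. So for each $w$, there are only countably many $c$ with $w_c\in N$.

Finally, write $\sigma W(s)=B(s)+cs$ on $[0,t]$, with $c=\sigma W(t)/t$. The slope $c$ is independent of the Brownian bridge $B$ and has no atoms. Conditioning on $B$ gives $P(\sigma W\in N)=0$.
\end{proof}

\section{Conclusions}\label{sec-conc}

Both homogenization theorems of~\cite{GM13} for maps follow from Lemma~\ref{lem-det}. Each hypothesis is used once:
\begin{itemize}
\item[1.] Ergodicity averages a fixed continuous function of time and the fast variable.
\item[2.] Existence and uniqueness for the limit equation identify the limit of the slow paths and prevent their escape.
\item[3.] The WIP turns this deterministic statement into weak convergence.
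\end{itemize}
Being a compactness argument, the proof gives no rate of convergence. For rates under stronger hypotheses, see~\cite{AM19}.

\appendix
\section{The degenerate case}\label{sec-deg}

We show that the uniqueness proviso for $\sigma=0$ in Theorem~\ref{thm-mult} cannot be dropped. This example is not used in the proofs.

Take $\Lambda=\{-1,1\}$, $g(y)=-y$ and $f_0(y)=y$, so that $\sigma=0$ and $\int_\Lambda f_0^2\,d\mu=1$. Let $\xi=0$ and $h(x)=(1+|x|^{3/2})^{-1}$. The function $b=-\frac12hh'$ is odd and bounded, and $b(x)=\frac34x^{1/2}h(x)^3$ for $x>0$. Define $p>0$ by $\int_0^pdx/b(x)=1$.

If $f\equiv c>0$, then the limit equation $\dot X=c+b(X)$ has a unique solution, given by $\int_0^{X(t)}dx/(c+b(x))=t$. In particular, $X(1)>p$. By symmetry, $X(1)<-p$ if $c<0$. By Theorem~\ref{thm-mult}, we can therefore choose $\eps_k$ strictly decreasing to $0$ such that, for the system with $f\equiv(-1)^k/k$, we have $(-1)^k\hat x^{(\eps_k)}(1)>p$ for both values of $\eta$.

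Now set $f(x,y,\eps_k)=(-1)^k/k$, and $f=0$ for all other $\eps$. Hypotheses (i) and (ii) hold, $f$ is constant in $(x,y)$, $h$ is $C^1$ and nonvanishing, and all solutions of $\dot X=b(X)$ are global. Yet $\hx(1)$ has no limit in distribution.

\end{document}
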